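\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Homeo}{\operatorname{Homeo}_+}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}

\begin{document}

\title[Rotation numbers and splittings of circle actions]{Rotation numbers and splittings of group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-elementary action of an arbitrary group on the circle is determined, up to semi-conjugacy and orientation, by its marked rotation spectrum, unless it splits along one or two arcs. In fact it is enough to know which group elements have a fixed point. Nothing is assumed about the action with which it is compared, and the result is new even for dense subgroups of $\PSL$. Splittings along one arc, i.e.\ invariant laminations, are a familiar source of non-rigidity. We construct piecewise linear examples which show that splittings along two arcs have to be excluded as well.
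\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's rotation number classifies actions of $\Z$ on the circle up to semi-conjugacy. For an action $\rho\colon G\to\Homeo(S^1)$ of a general group, a complete invariant is given by the bounded Euler class of Ghys \cite{Ghys87,BFH}. By a theorem of Matsumoto \cite{Matsumoto}, it consists of the rotation numbers together with a $2$-cocycle, which measures the non-additivity of translation numbers of lifts. If one restricts the bounded Euler class to the cyclic subgroups of $G$, then the cocycle is lost and only the \emph{marked rotation spectrum} $\rot\circ\rho\colon G\to\R/\Z$ remains. This function is the analogue for circle actions of the marked length spectrum of a hyperbolic surface, and the problem of how far it determines the action is studied by Kim, Koberda and Mj in \cite[Section 8]{KKM}. Some hypothesis is certainly needed. The spectrum vanishes for all torsion-free Fuchsian groups, so it cannot tell a thrice-punctured sphere from a once-punctured torus, and it also vanishes for some actions which are not semi-conjugate to M\"obius actions \cite{KKM}.

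The positive results that we are aware of concern either particular groups, such as the modular group \cite{Matsuda}, or pairs of actions which both belong to a special class. Besides the finiteness statements in \cite{KKM}, there is the following theorem from \cite{Wolff}.

\begin{thm}[Wolff]
Let $\rho_1,\rho_2\colon G\to\PSL$ have the same marked rotation spectrum. If $\rho_1$ is non-elementary and non-discrete, then $\rho_1$ and $\rho_2$ are conjugate.
\end{thm}

A related result for the line was proved in \cite{BM}. An action on $\R$ is called hyperbolic-like if it commutes with integer translations and every non-trivial element either acts freely or has exactly two fixed points modulo $\Z$, one attracting and one repelling.

\begin{thm}[Barthelm\'e--Mann]
Two minimal hyperbolic-like actions of a non-abelian group on $\R$ are conjugate if the same elements have fixed points in both.
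\end{thm}

In this article we consider arbitrary actions of arbitrary groups on the circle, and we show that rigidity can only fail in the presence of a tree-like structure. By a \emph{region} we mean a subset $U\subset S^1$ which has finite boundary and is the interior of its closure. We write $U^*$ for the interior of its complement. Two regions $U,V$ \emph{cross} if each of $U,U^*$ meets each of $V,V^*$.

\begin{defn}
An action \emph{splits} if there is a region, consisting of one or two arcs, which crosses none of its translates. It is \emph{laminar} if there is such a region consisting of one arc.
\end{defn}

The translates of such a region are nested like the half-spaces of a tree. An action is laminar precisely if it preserves a non-empty lamination. As usual, an action is called \emph{elementary} if it preserves a probability measure, and its \emph{mirror image} is its conjugate by a reflection. Our main result only involves the zero set of the marked rotation spectrum,
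\[
Z(\rho):=\{g\in G\mid \rho(g)\text{ has a fixed point}\}.
\]

\begin{thm}\label{ThmMain}
Let $G$ be a group and let $\rho_1\colon G\to\Homeo(S^1)$ be a non-elementary action which does not split. Then every action $\rho_2\colon G\to\Homeo(S^1)$ with $Z(\rho_2)=Z(\rho_1)$ is semi-conjugate to $\rho_1$ or to its mirror image.
\end{thm}

Passing to the mirror image changes the sign of all rotation numbers. Thus the marked rotation spectrum of $\rho_1$ determines its semi-conjugacy class, unless it takes values in $\{0,1/2\}$, in which case the mirror image is the only other possibility. In Theorem \ref{MainRefinement} we obtain the same conclusion for all proper finite covers of minimal non-elementary actions, whether they split or not.

Here is a condition which is easy to check. Say that $\rho$ \emph{has local translations} if some arc can be identified with $[0,1]$ in such a way that, for arbitrarily small $t>0$, the map $x\mapsto x+t$ is a uniform limit on $[0,1/2]$ of elements of $\rho(G)$.

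\begin{cor}\label{CorLocal}
The conclusion of Theorem \ref{ThmMain} holds for every minimal non-elementary action $\rho_1$ with local translations. In particular, it holds for dense subgroups of $\PSL$, for all groups of orientation-preserving homeomorphisms containing Thompson's group $T$, and for all non-elementary $C^2$-actions in which some element has irrational rotation number.
\end{cor}

The proof also accounts for the examples with vanishing spectrum.

\begin{cor}\label{CorZero}
An action in which every element has a fixed point is laminar.
\end{cor}

One might therefore expect laminations to be the only obstruction to rigidity. This is not so, and the definition of a splitting has to allow for two arcs.

\begin{prop}\label{PropExample}
The group $\Z/4*\Z/4$ has two minimal, non-elementary and non-laminar piecewise linear actions on the circle which have the same marked rotation spectrum, but are not conjugate by any homeomorphism.
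\end{prop}

We do not classify the isospectral pairs among actions which split. Some of these actions are rigid, for instance the Fuchsian action of the modular group \cite{Matsuda}.

Let us describe the proof of Theorem \ref{ThmMain}. Since individual elements can have arbitrary dynamics, we work with pointwise limits of group elements. We first show that a non-laminar action which is neither a M\"obius action nor a proper cover has a limit which collapses two complementary arcs to two distinct points. These two points form a chord. We then show that $Z(\rho)$ knows which translates of this chord cross each other. Two actions with the same set $Z(\rho)$ thus give rise to two chord diagrams with the same crossing graph. By a theorem of Bouchet \cite{Bouchet} and Gabor--Supowit--Hsu \cite{GSH}, a finite chord diagram is determined by its crossing graph unless it can be cut along two arcs, and from such cuts we extract a splitting of the action.

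Section \ref{SecLimits} contains background material and the basic properties of limit maps. In Section \ref{SecFolds} we construct two-valued limits, and in Section \ref{SecDiagrams} we use them to compare two actions. Section \ref{SecCovers} deals with covers and M\"obius actions and completes the proof of the main theorem and its corollaries. Proposition \ref{PropExample} is proved in Section \ref{SecExample}.

\section{Limits of circle actions}\label{SecLimits}

\subsection{Notation and background}
Throughout, $G$ is an arbitrary group, and an action is a homomorphism $\rho\colon G\to\Homeo(S^1)$. We omit $\rho$ from the notation when it is clear on which circle we act. Two actions are \emph{conjugate up to orientation} if they are conjugate by a homeomorphism which may reverse the orientation.

An \emph{arc} is a proper connected subset $I$ of $S^1=\R/\Z$ with non-empty interior, and $|I|$ is its length. The arcs $(x,y)$ and $[x,y]$ run from $x$ to $y$ in the positive direction. A \emph{gap} of a closed set is a component of its complement. A \emph{chord} is a set of two points, and two chords \emph{cross} if each has a point in both gaps of the other. Thus an action is non-laminar if and only if every chord $c$ is crossed by one of its translates, i.e.\ the symmetric set
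\[
Y(c):=\{y\in G\mid yc\text{ crosses }c\}
\]
is non-empty. For $y\in Y(\{a,b\})$ we have
\begin{equation}\label{Sign}
ya\in(a,b)\iff b\in(ya,yb)\iff y^{-1}b\in(a,b).
\end{equation}
A family of chords is \emph{connected} if its crossing graph is connected. Chords which lie in the closures of different gaps of a chord $d$ do not cross. This gives:

\begin{lemma}\label{Connected}
If a connected family of chords has points in both gaps of a chord $d$, then one of its members crosses $d$.\qed
\end{lemma}

Non-laminar actions are minimal. Indeed, a chord which bounds a gap of a closed invariant set, or which contains a global fixed point, is crossed by none of its translates. We call an action \emph{proximal} if every closed arc can be mapped into every non-empty open set. We will use the following facts, for which we refer to \cite{Ghys01}. All periodic points of an element of $\Homeo(S^1)$ have the same period. Semi-conjugate actions have the same rotation numbers. If $\rho$ is elementary, then $\rot\circ\rho$ is a homomorphism, and if it is also minimal, then it is conjugate to an action by rotations. For the remaining actions we have the following description \cite{Margulis}, \cite[Section 5]{Ghys01}.

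\begin{thm}[Ghys, Margulis]\label{GM}
Every non-elementary action is semi-conjugate to a minimal non-elementary action. Every minimal non-elementary action $\rho$ is a $k$-fold cover of a proximal action $\bar\rho$ for some $k\geq1$. That is, the circle can be identified with $\R/k\Z$ so that $\rho$ commutes with $x\mapsto x+1$ and induces $\bar\rho$ on $\R/\Z$.
\end{thm}

We also need the convergence group theorem, including its non-discrete case \cite{Tukia,Hinkkanen,Gabai,CJ}.

\begin{thm}[Tukia, Hinkkanen, Gabai, Casson--Jungreis]\label{Convergence}
Suppose that every sequence in $\rho(G)$ has a subsequence which converges either uniformly to a homeomorphism, or locally uniformly on the complement of a point to a constant. Then $\rho$ is conjugate into $\PSL$.
\end{thm}

\subsection{Limit maps}
We use the Ellis semigroup of an action, parametrized by the compact space $\beta G$ of ultrafilters on $G$. A statement holds for \emph{$p$-most} $g$ if it holds on a set belonging to $p\in\beta G$. We put $pq:=\lim_{g\to p}\lim_{h\to q}gh$, and we write $p^*$ for the image of $p$ under inversion. Every $p$ defines a map
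\[
\rho(p)\colon S^1\to S^1,\qquad x\mapsto px:=\lim_{g\to p}gx .
\]
We have $\rho(pq)=\rho(p)\circ\rho(q)$, and $px$ depends continuously on $p$. The lifts $\tilde g$ with $\tilde g(0)\in[0,1)$ converge pointwise along $p$ to a non-decreasing lift of $\rho(p)$ which commutes with integer translations. In particular, $\rho(p)$ preserves the cyclic order on every set on which it is injective.

The non-empty fibres of $\rho(p)$ are called the \emph{cells} of $p$, and a cell is \emph{fat} if it has interior points. We say that $p$ \emph{collapses} an arc $J$ if $|gK|\to0$ along $p$ for every closed arc $K\subset J$. In this case $p$ is constant on $J$, and $tp$ collapses $J$ for all $t\in\beta G$.

\begin{lemma}\label{Basic}
Let $p\in\beta G$.
\begin{enumerate}[(i)]
\item The cells of $p$ are connected. If $p$ is constant, then it collapses the complement of a point.
\item $p^*$ collapses every open arc which is disjoint from $p(S^1)$.
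\item If $a\neq b$ are the values of $p$ on two fat cells and $\{x,y\}$ crosses $\{a,b\}$, then $p^*x\neq p^*y$.
\item If no ultrafilter containing a given set $E\subset G$ collapses an arc, then $E^{-1}$ acts equicontinuously.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\neq y$ and $px=py$, then $p$ collapses $[x,y]$ or $[y,x]$. If $p$ is constant, then its non-decreasing lift takes values in a coset of $\Z$, and hence is constant on an open interval of length one.

(ii) Let $K$ be a closed arc disjoint from $p(S^1)$ and let $F\subset S^1$ be finite. For $p$-most $g$ the set $gF$ misses $K$, so the arc $g^{-1}K$ misses $F$. Now take $F$ to be $\epsilon$-dense.

(iii) Choose closed arcs $K,K'$ in the two cells. Since $p$ is not constant, it collapses both of them, by the proof of (i). For $p$-most $g$ the arcs $gK$ and $gK'$ therefore lie in different gaps of $\{x,y\}$. Hence the distance between $g^{-1}x$ and $g^{-1}y$ is at least $\min(|K|,|K'|)$.

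(iv) By assumption, $\inf_{g\in E}|gK|>0$ for every closed arc $K$. Apply this to a finite family of closed arcs such that every arc of length $\epsilon$ contains one of them.
\end{proof}

The \emph{kernel} of $\rho(p)$ is the relation $\{(x,y)\mid px=py\}$. The condition that it contain a given relation is closed in $p$. By compactness and Zorn's lemma, every non-empty closed subset of $\beta G$ therefore contains an element whose kernel is maximal within that subset. We will apply the next lemma to such elements.

\begin{lemma}\label{FiniteOrDense}
Let $\rho$ be proximal, let $Y$ be a symmetric generating set of $G$, let $p\in\beta G$ and put $B:=p(S^1)$. If $p^*y$ is injective on $B$ for all $y\in Y$, then $B$ is finite or dense.
\end{lemma}

\begin{proof}
Let $M$ be the set of all $g$ such that every gap of $\overline B$ contains only finitely many points of $g\overline B$. For $y\in Y$, Lemma \ref{Basic}(ii) shows that a gap of $\overline B$ contains at most one point of $yB$, and hence of $y\overline B$. Thus $Y\subset M$. If $g,g'\in M$, then every gap of $\overline B$ is covered by finitely many points and finitely many gaps of $g\overline B$, and each of the latter contains finitely many points of $gg'\overline B$. Thus $gg'\in M$, and so $M=G$. If $\overline B$ has a gap, then some translate of $\overline B$ lies in this gap, and $B$ is finite.
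\end{proof}

\subsection{Pairs of proximal actions}
Let $\rho_1,\rho_2$ be proximal actions on circles $S_1,S_2$, and define
\[
\Lambda:=\{(z_1,z_2)\in S_1\times S_2\mid \rho_1(p)\equiv z_1\text{ and }\rho_2(p)\equiv z_2\text{ for some }p\in\beta G\}.
\]
A subset of $\Lambda$ is \emph{generic} if both projections are injective on it.

\begin{lemma}\label{Joint}
The set $\Lambda$ projects onto both circles and has a dense generic subset. Suppose that for every generic set $\{z,z',w,w'\}\subset\Lambda$ of four points,
\[
\{z_1,z_1'\}\text{ crosses }\{w_1,w_1'\}\iff\{z_2,z_2'\}\text{ crosses }\{w_2,w_2'\}.
\]
Then $\rho_1$ and $\rho_2$ are conjugate up to orientation.
\end{lemma}

\begin{proof}
Given finite sets $F_i\subset S_i$, choose $p$ which is constant on $F_1$, and then $p'$ which is constant on $pF_2$. Then $p'p$ is constant on both $F_1$ and $F_2$. By compactness, $\Lambda$ is non-empty. It is compact and invariant, and it is contained in every orbit closure in $S_1\times S_2$. Hence it is a minimal set, and it projects onto both circles. A fibre of a projection has empty interior in $\Lambda$, since otherwise finitely many fibres would cover $\Lambda$. Choosing points one at a time from the members of a countable base, we obtain a dense generic subset.

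This subset is the graph of a bijection between dense subsets of $S_1$ and $S_2$. Under our assumption the bijection preserves crossings, so it preserves or reverses the cyclic order. It therefore extends to a homeomorphism. The graph of this homeomorphism is $\Lambda$, so it is equivariant.
\end{proof}

\section{Proximal non-laminar actions are M\"obius or have folds}\label{SecFolds}

\subsection{Setting and statement}
In this section $\rho$ is a proximal non-laminar action. The following definition makes sense for any action.

\begin{defn}
Let $B\subset S^1$ be finite and non-empty. An element $q\in\beta G$ is a \emph{fold along $B$} if $q(S^1)=B$, and $q$ collapses every gap of $B$ and takes different values on different gaps.
\end{defn}

Each cell of a fold along $B$ thus consists of a gap of $B$, possibly together with one or both of its endpoints. We are going to prove:

\begin{thm}\label{ThmFold}
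Either $\rho$ is conjugate into $\PSL$, or it has a fold along a chord.
\end{thm}

\subsection{Translates of chords}

\begin{lemma}\label{Generate}
For every chord $c$, the set $Y(c)$ generates $G$. In particular, the translates of $c$ form a connected family. Moreover, every chord is crossed by a translate of $c$.
\end{lemma}

\begin{proof}
Let $H:=\langle Y(c)\rangle$. The family $Hc$ is connected, and for $g\notin H$ no member of $gHc$ crosses a member of $Hc$. Let $K$ be the closure of the union of $Hc$. Suppose that $K$ has a gap, bounded by the chord $e$, and let $g\in Y(e)$. Then $g\notin H$, because $ge\not\subset K$. By Lemma \ref{Connected} some $hc\in Hc$ crosses $ge$. Since $ge\subset gK$, the same lemma gives a member of $gHc$ crossing $hc$, which is a contradiction. Hence $K=S^1$, and every chord is crossed by a member of $Hc$. Applying this to $gc$ we find that every $g$ lies in $H$.
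\end{proof}

\begin{lemma}\label{Cocompact}
There is $\delta>0$ such that every chord has a translate whose points are at distance at least $\delta$.
\end{lemma}

\begin{proof}
Let $h\in G$ map some closed arc into its interior. Then $h$ has at least two fixed points and acts non-trivially. Let $(a,b)$ be a gap of its fixed set. Every chord has a translate crossing $\{a,b\}$. A power of $h$ moves one point of this translate into a fixed compact subset of $(a,b)$, and keeps the other in $(b,a)$.
\end{proof}

The next proof, like that of Lemma \ref{Uncross} below, is an uncrossing argument of the kind used for minimum cuts of graphs \cite{DKL}.

\begin{lemma}\label{Tails}
For all $z\neq z'$ and every chord $d$, the set
\[
T(d):=\{gz\mid g\in G,\ g\{z,z'\}\text{ crosses }d\}
\]
is infinite.
\end{lemma}

\begin{proof}
The function $n(d):=|T(d)|$ is invariant and lower semi-continuous. For cyclically ordered points $x_1,x_2,x_3,x_4$ put $T_{ij}:=T(\{x_i,x_j\})$. A chord which crosses a side of this quadrilateral crosses a diagonal, so $T_{12}\cup T_{34}\subset T_{13}\cup T_{24}$. Now let $w\in T_{12}\cap T_{34}$; then $w$ is none of the $x_i$. If $w$ lies in one of the arcs $(x_1,x_2)$, $(x_3,x_4)$, then a translate of $(z,z')$ leads from $w$ into the other one and crosses both diagonals. Otherwise, translates lead from $w$ into both arcs, and each diagonal is crossed by one of them. Thus $T_{12}\cap T_{34}\subset T_{13}\cap T_{24}$, and
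\begin{equation}\label{Submodular}
|T_{12}|+|T_{34}|\leq|T_{13}|+|T_{24}|.
\end{equation}

Suppose that $m:=\min n$ is finite, and call $d$ \emph{minimal} if $n(d)=m$. By \eqref{Submodular}, if two minimal chords cross, then all four sides of their quadrilateral are minimal. Let $K\subset S^1$ be maximal among the sets with at least two points in which every chord is minimal. It is closed by semi-continuity. If $h$ maps $[z,z']$ into its interior, then a single chord crosses $h^j\{z,z'\}$ for all $0\leq j\leq m$. This chord is not minimal, so $K\neq S^1$.

Let $e$ bound a gap of $K$, and let $\{u,u'\}$ be a translate of $e$ which crosses $e$, with $u$ in the gap. Every $x\in K\setminus\{u'\}$ forms with one of the points of $e$ a minimal chord crossing $\{u,u'\}$. Hence $\{u,x\}$ is minimal for all $x\in K$, contradicting the maximality of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmFold}}
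Assume that $\rho$ is not conjugate into $\PSL$.

\smallskip
\emph{Step 1: two adjacent fat cells.} Say that $p\in\beta G$ \emph{jumps} at $r$ if its left limit $a$ and its right limit $b$ at $r$ are different points of $S^1$. We first find an element which jumps. Take a sequence violating the hypothesis of Theorem \ref{Convergence}. By Helly's selection theorem we may assume that suitable lifts converge pointwise to a non-decreasing function $\varphi$, and that their inverses converge as well. The function $\varphi$ is not a homeomorphism, as the convergence would then be uniform, and it is not constant on an open interval of length one. So it has either a discontinuity of size less than one or a maximal interval of constancy of positive length less than one. In the second case the limit of the inverses has such a discontinuity.

Suppose that $p$ jumps at $r$, from $a$ to $b$. By monotonicity of the lifts, $(a,b)$ contains no value of $p$ other than possibly $pr$. For the same reason, $p^*$ is equal to $r$ on $(a,b)$ and maps compact subsets of $(b,a)$ into compact subsets of $S^1\setminus\{r\}$. By \eqref{Sign} there is $y\in G$ with $yb\in(a,b)$ and $ya\in(b,a)$. Then $p^*yp$ jumps at $r$ and is constant on some arc $(r,r+\eta)$. Repeating the construction for this new element with left and right exchanged, and decreasing $\eta$, we obtain an element which takes two different constant values on $(r-\eta,r)$ and $(r,r+\eta)$.

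\smallskip
\emph{Step 2: finitely many cells.} Consider the set of all $p$ which are constant on these two arcs, with values at distance at least $\delta$. It is closed, and non-empty by Lemma \ref{Cocompact}. Choose $p$ in this set with maximal kernel, let $a,b$ be the two values, and put $B:=p(S^1)$. If $t\in\beta G$ and $ta\neq tb$, then $gtp$ lies in our set for some $g\in G$. By maximality, $t$ is then injective on $B$. By Lemma \ref{Basic}(iii) this applies to $t=p^*y$ for all $y\in Y(\{a,b\})$. Since $p$ jumps at $r$, the set $B$ is not dense. It is therefore finite by Lemmas \ref{FiniteOrDense} and \ref{Generate}.

\smallskip
\emph{Step 3: a fold.} Call an element of $\beta G$ a \emph{step element} if it has finitely many cells, at least two of which are fat. Let $k$ be the least number of cells of a step element. We claim that if $p$ is a step element with $k$ cells, then all its cells are fat. Otherwise, some cell is a point $z$. Let $z'\neq z$ be a boundary point of a cell. Since cells are connected, points in different gaps of $\{z,z'\}$ lie in different cells. Let $a\neq b$ be values on fat cells. By Lemma \ref{Tails} there is $g$ such that $g\{z,z'\}$ crosses $\{a,b\}$ and $gz\notin p(S^1)$. Then $pg^{-1}p$ is a step element which omits the value $pz$, contradicting the choice of $k$.

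Fix such a $p$ and put $A:=p(S^1)$. By Lemma \ref{Basic}, $p^*$ collapses the $k$ gaps of $A$ to $k$ different points. By Lemma \ref{Generate} some $h\in G$ moves two of these points into different cells of $p$. Then $q:=php^*$ is a step element with values in $A$. It must have $k$ cells, all of them fat. Since it collapses the $k$ gaps of $A$, it is a fold along $A$.

\smallskip
\emph{Step 4: $k=2$.} For $g\in G$, all cells of $qgp$ are fat, so their number is $1$ or $k$. Thus $gA$ either lies in one cell of $q$ or has exactly one point in each cell. In the second case we call $g$ \emph{good}. Let $g$ and $g'$ be good, and suppose that $gg'A$ lies in a single cell $C$ of $q$. Since $g'$ is good, $C$ meets the $g$-translates of all $k$ cells. If $k\geq3$, then $C$ contains the closure of one of these translates, and hence two points of $gA$. This is impossible since $g$ is good.

So if $k\geq3$, the good elements form a semigroup. It contains $Y(c)$ for any chord $c\subset A$, and hence equals $G$. But some translate of $A$ lies in a gap of $A$, by proximality. Thus $k=2$.\qed

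\subsection{General position}
Assume now that $q$ is a fold along the chord $c$. For disjoint open arcs $I,J$ around the two points of $c$, let $\Sigma(I,J)\subset G$ be the semigroup of elements which map one of these arcs into $I$ and the other into $J$.

\begin{lemma}\label{Semigroup}
If $I$ and $J$ are small enough, then $\Sigma:=\Sigma(I,J)$ generates a subgroup of index at most two.
\end{lemma}

\begin{proof}
Fix $y\in Y(c)$ and take $I,J$ so small that $y\overline I$ and $y\overline J$ lie in different gaps of $c$. Then $gy\in\Sigma$ for $q$-most $g$. Let $y'\in Y(c)$. Since $qy'c=c$, we can choose $g_1$ such that $g_1y\in\Sigma$ and $g_1y'c$ meets both $I$ and $J$. For $q$-most $g_2$, the arcs $g_2yI$ and $g_2yJ$ are so close to the two points of $c$ that $g_2y$ and $g_1y'g_2y$ belong to $\Sigma$. Hence
\[
y^{-1}y'=(g_1y)^{-1}(g_1y'g_2y)(g_2y)^{-1}\in\langle\Sigma\rangle .
\]
It follows that $\langle\Sigma\rangle$ contains all words of even length in the symmetric generating set $Y(c)$.
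\end{proof}

We deduce a version of Neumann's lemma \cite{Neumann}, using the standard Hilbert space proof of the mean ergodic theorem.

\begin{lemma}\label{GP}
Let $F,F'$ be finite subsets of a $G$-set $\Omega$ without finite orbits, and let $h\in G$. Then there are $g\in G$ with $gF\cap F'=\emptyset$ and $gc$ arbitrarily close to $hc$.
\end{lemma}

\begin{proof}
Replacing $F'$ by $h^{-1}F'$, we may assume that $h=1$. Let $I,J$ be small and $\Sigma:=\Sigma(I,J)$. The closed convex hull of $\{1_{\sigma F}\mid\sigma\in\Sigma\}$ in $\ell^2(\Omega)$ is mapped into itself by $\Sigma$. Its unique vector of least norm is therefore fixed by $\langle\Sigma\rangle$. This group has no finite orbits by Lemma \ref{Semigroup}, so the vector is zero. Hence $\langle1_{\sigma F},1_{F'}\rangle<1$ for some $\sigma\in\Sigma$, and we take $g:=\sigma$.
\end{proof}

\section{Chord diagrams and splittings}\label{SecDiagrams}

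In this section $\rho_1$ and $\rho_2$ are proximal actions on circles $S_1$ and $S_2$ with $Z(\rho_1)=Z(\rho_2)$. We assume that $\rho_1$ is non-laminar and has a fold along a chord $c_1$. Our aim is the following result.

\begin{thm}\label{ThmFoldRigid}
Either $\rho_1$ splits, or $\rho_1$ and $\rho_2$ are conjugate up to orientation.
\end{thm}

\subsection{Detecting crossings}
A fold reduces the existence of fixed points to a question about maps of a finite set. The next lemma holds for every action.

\begin{lemma}\label{FiniteModel}
Let $q$ be a fold along $B$ for an action $\rho$, and let $m(g)\colon B\to B$ be the restriction of $\rho(qg)$. Let $g_1,\dots,g_n,y\in G$, where $n\geq0$ and $yB\cap B=\emptyset$, and put $t:=qg_1q\cdots g_nq$. Then $gy\in Z(\rho)$ for $t$-most $g$ if and only if $f:=m(g_1)\cdots m(g_n)m(y)$ has a fixed point.
\end{lemma}

\begin{proof}
Choose disjoint closed arcs $N_b$ around the points $b\in B$ such that each $yN_b$ lies in a gap of $B$. Since $t$ collapses these gaps, we have $gyN_b\subset N_{f(b)}$ for all $b$ and $t$-most $g$. A periodic point of $f$ thus yields a periodic point of $gy$ with the same period. The lemma follows, because $f$ has a periodic point and all periodic points of $gy$ have the same period.
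\end{proof}

\begin{prop}\label{Transfer}
There are a chord $c_2\subset S_2$ and an element $q\in\beta G$ which is a fold along $c_i$ for $\rho_i$, $i=1,2$, such that for all $g\in G$
\[
\rho_1(qg)\text{ is injective on }c_1\iff\rho_2(qg)\text{ is injective on }c_2.
\]
\end{prop}

\begin{proof}
Let $q_0$ be a fold along $c_1$, and let $\theta_1$ be the transposition of $c_1$. Among all $p$ for which $\rho_1(p)$ equals $\rho_1(q_0)$ or $\theta_1\circ\rho_1(q_0)$, choose one such that $\rho_2(p)$ has maximal kernel. Put $B:=\rho_2(p)(S_2)$. For every $t\in\beta G$,
\begin{equation}\label{Injective}
\rho_1(t)\text{ is injective on }c_1\ \Longrightarrow\ \rho_2(t)\text{ is injective on }B.
\end{equation}
Indeed, some translate $htc_1$ crosses $c_1$, and then $q_0htp$ is one of the competitors for $p$.

\smallskip
\emph{The set $B$ is finite.} By \eqref{Injective} and Lemma \ref{Basic}(iii), we can apply Lemma \ref{FiniteOrDense} to $\rho_2$ and $Y(c_1)$. So suppose that $B$ is dense. Let $\Sigma=\Sigma(I,J)$ be as in Lemma \ref{Semigroup}, where $I,J\subset S_1$ have disjoint closures. An ultrafilter containing $\Sigma$ is injective on $c_1$, hence on $B$, and so collapses no arc of $S_2$. By Lemma \ref{Basic}(iv), $\Sigma^{-1}$ is equicontinuous on $S_2$. Therefore
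\[
d'(x,x'):=\sup_{\sigma\in\Sigma\cup\{1\}}\operatorname{dist}(\sigma^{-1}x,\sigma^{-1}x')
\]
is a compatible metric on $S_2$ for which all elements of $\Sigma^{-1}$ are $1$-Lipschitz. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry. So a subgroup of index at most two acts isometrically, which contradicts the proximality of $\rho_2$.

\smallskip
\emph{A common fold.} The element $p^*$ collapses the two gaps of $c_1$ to two different points. Choose $h\in G$ moving these points into different gaps of $c_1$, and put $q:=php^*$. Then $q$ is a fold along $c_1$. On $S_2$ it collapses the gaps of $B$ and takes values in $B$. By Lemma \ref{GP} with $\Omega=S_2$, there is $y\in Y(c_1)$ with $yB\cap B=\emptyset$. By \eqref{Injective}, $q$ is injective on $yB$. So each gap of $B$ contains exactly one point of $yB$, and $q$ is a fold along $B$.

Let $m_1(g)$ and $m_2(g)$ be the self-maps of $c_1$ and $B$ induced by $qg$, and put $k:=|B|$. By \eqref{Sign}, after replacing $y$ by its inverse if necessary, $m_1(y)$ is the identity and $m_1(y^{-1})=\theta_1$. The maps $m_2(y)$ and $\theta_2:=m_2(y^{-1})$ are injective, so they are rotations of the cyclically ordered set $B$. Now we use $Z(\rho_1)=Z(\rho_2)$ and Lemma \ref{FiniteModel}. They show that $m_2(y)$ and $\theta_2^2$ have fixed points, whereas $\theta_2$ has none. Hence $m_2(y)$ is the identity, $k$ is even, and $\theta_2$ is the rotation by $k/2$ steps. A self-map $f$ of $c_1$ is constant if and only if both $f$ and $f\theta_1$ have fixed points. Using Lemma \ref{FiniteModel} again, we obtain for all $g\in G$
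\begin{equation}\label{Constant}
m_1(g)\text{ is constant}\iff m_2(g)\text{ and }m_2(g)\theta_2\text{ have fixed points}.
\end{equation}
If $k=2$, this proves the proposition with $c_2:=B$.

\smallskip
\emph{The case $k\geq4$ is impossible.} Enumerate $B=\{b_j\mid j\in\Z/k\}$ cyclically, and let $C_j$ be the cell of $\rho_2(q)$ containing $(b_j,b_{j+1})$. Suppose that $m_1(g)$ and $m_1(g')$ are bijective. By \eqref{Injective} there are $s,s'$ with $gb_j\in C_{j+s}$ and $g'b_j\in C_{j+s'}$ for all $j$. Hence
\[
gg'b_j\in[gb_{j+s'},gb_{j+s'+1}]\subset C_{j+s+s'}\cup C_{j+s+s'+1}.
\]
So there is $u$ such that $m_2(gg')$ moves every point by $u$ or $u+1$ steps. As $k\geq 4$, it cannot move one point by $0$ steps and another by $k/2$ steps. By \eqref{Constant}, $m_1(gg')$ is bijective. Since $m_1$ is bijective at all elements of $Y(c_1)$, we conclude that $m_1(g)$ is bijective for every $g\in G$. This contradicts the proximality of $\rho_1$.
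\end{proof}

\subsection{Finite chord diagrams}
A \emph{chord diagram} on a finite set $V$ is a family of pairwise disjoint chords indexed by $V$. Two diagrams on $V$ are \emph{homeomorphic} if a homeomorphism of the circle, of either orientation, takes one to the other and respects the indices. A \emph{cut} of a diagram is a subdivision of the circle into four consecutive arcs $P,P',Q,Q'$, at points not belonging to any chord, such that every chord lies in one of the two \emph{sides} $P\cup Q$ and $P'\cup Q'$.

A connected graph on $V$ is called \emph{prime} if $|V|\geq5$ and there is no partition $V=V'\sqcup V''$ with $|V'|,|V''|\geq2$ for which the $V'\times V''$ block of the adjacency matrix has rank one over $\Z/2$. We use the following theorem from \cite{Bouchet,GSH}.

\begin{thm}[Bouchet, Gabor--Supowit--Hsu]\label{Bouchet}
Two chord diagrams on $V$ with the same prime crossing graph are homeomorphic.
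\end{thm}

The translation into cuts is also known, see \cite[Proposition 5.5]{BBFGP}. We include a short proof.

\begin{lemma}\label{PrimeCut}
If a connected diagram with at least five chords has a crossing graph which is not prime, then it has a cut with at least two chords on each side.
\end{lemma}

\begin{proof}
Let $V=V'\sqcup V''$ be a partition of rank one as above. Divide the circle into $2n$ arcs which alternately contain points of $V'$-chords only and of $V''$-chords only, each arc containing at least one such point. The even sets of arcs of the first, respectively second, kind form $\Z/2$-vector spaces $E'$ and $E''$ of dimension $n-1$, and crossing modulo two is a perfect pairing between them. The chords span subspaces $F'\subset E'$ and $F''\subset E''$ on which the pairing has rank one. Hence $\dim F'+\dim F''\leq n$.

Consider the equivalence relation on arcs generated by being joined by a chord. It has $2n-\dim F'-\dim F''\geq n$ classes. By connectedness no class is a single arc. So every class consists of two arcs and defines a cut. If some class carries two chords, we are done.

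Otherwise every arc contains just one point, so $n=|V|$ and $\dim F'=\dim F''=n/2$. Counting dimensions, we see that $F'$ contains the annihilator of $F''$. Let $\{x,x'\}$ be a $V''$-chord. The sum of the two neighbours of $x$ and the two neighbours of $x'$ annihilates $F''$, so it is a sum of $V'$-chords, and it is not zero. Any one of these chords forms, together with $\{x,x'\}$, one side of a cut.
\end{proof}

\begin{lemma}\label{Relative}
Let $D_1,D_2$ be diagrams on $V$ with the same connected crossing graph, and let $X\subset V$ be connected with $|X|\geq5$. If no cut of $D_1$ has at least two chords from $X$ on each side, then the restrictions of $D_1$ and $D_2$ to $X$ are homeomorphic.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If the graph is prime, Theorem \ref{Bouchet} applies. Otherwise $D_1$ has a cut with at least two chords on each side. One side, say $P\cup Q$, contains at most one chord from $X$. If it contains one, then this chord joins $P$ to $Q$, because $X$ is connected, and we call it $v$. If not, let $v$ be any chord joining $P$ to $Q$; there is one because $V$ is connected.

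Delete all chords in $P\cup Q$ except $v$. The smaller diagram is connected, since a chord in $P'\cup Q'$ which crosses a deleted chord also crosses $v$. Given a cut of the smaller diagram, we can slide its four subdivision points out of $P\cup Q$, since $P$ and $Q$ now contain one point each. It then becomes a cut of $D_1$. So the smaller diagram satisfies the hypothesis, and we conclude by induction.
\end{proof}

\subsection{From cuts to splittings}
Call a region $U\subset S_1$ \emph{saturated} if no translate of $c_1$ meets both $U$ and $U^*$. By Lemma \ref{GP} with $\Omega=S_1$, it is enough to check this for translates which avoid a given finite set. It follows that the saturated regions are closed under intersection. As they are closed under $U\mapsto U^*$, they form a Boolean algebra. By Lemma \ref{Generate}, a single arc is never saturated. Let $\mathcal U$ be the set of saturated regions consisting of two arcs. It is $G$-invariant.

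\begin{lemma}\label{Uncross}
If $\mathcal U\neq\emptyset$, then some member of $\mathcal U$ crosses no member of $\mathcal U$. In particular, $\rho_1$ splits.
\end{lemma}

\begin{proof}
We may assume that there are $U,V\in\mathcal U$ which cross. The set $\partial U\cup\partial V$ has at most eight gaps. Each of the four saturated regions $U\cap V$, $U\cap V^*$, $U^*\cap V$, $U^*\cap V^*$ contains at least two of them, and hence exactly two. Thus, for any crossing pair in $\mathcal U$,
\begin{equation}\label{TwoPoints}
\text{each of }U\text{ and }U^*\text{ contains exactly two points of }\partial V.
\end{equation}
One of the eight gaps has one end in $\partial U$ and the other in $\partial V$. Passing to complements if necessary, we may assume that it lies in $U\cap V$. By \eqref{TwoPoints} the second arc of $U\cap V$ is of the same type. Parametrize the closures of these two arcs by $x,y\colon[0,1]\to S_1$, starting in $\partial U$. Call $(s,t)\in[0,1]^2$ a \emph{level} if the region $x(0,s)\cup y(0,t)$ is saturated.

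The levels form a closed set which contains $(0,0)$ and $(1,1)$. Of two distinct levels, one is strictly larger in both coordinates, since otherwise a difference of the two regions would be a single saturated arc. By proximality some translate of $c_1$ is of the form $\{x(s_1),x(s_2)\}$ with $0<s_1<s_2<1$, and no level has its first coordinate in $(s_1,s_2)$. Hence there are two consecutive levels $(s,t)<(s',t')$. The regions
\begin{gather*}
W:=x(s,s')\cup y(t,t'),\\
L:=V\setminus\big(x[s,1)\cup y[t,1)\big),\qquad R:=U\setminus\big(x(0,s']\cup y(0,t']\big)
\end{gather*}
are pairwise disjoint members of $\mathcal U$. We have $x(s),y(t)\in\partial L$ and $x(s'),y(t')\in\partial R$.

Suppose that $V'\in\mathcal U$ crosses $W$. By \eqref{TwoPoints}, each of $V'$ and $(V')^*$ contains two points of $\partial W$. If $x(s)$ and $y(t)$ lie in the same one, then each arc of $W$ contains exactly one point of $\partial V'$. These two points define a level between $(s,t)$ and $(s',t')$, which is impossible. Otherwise, both $V'$ and $(V')^*$ meet $\partial L$ and $\partial R$, so $V'$ crosses $L$ and $R$. Then each of $L,W,R$ contains two of the four points of $\partial V'$, which is absurd.
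\end{proof}

\subsection{Proof of Theorem \ref{ThmFoldRigid}}
Let $q$ and $c_2$ be as in Proposition \ref{Transfer}, and let $C_i,C_i'$ be the two cells of $\rho_i(q)$. To a finite ordered set $V\subset G$ and $\epsilon>0$ we associate chord diagrams $D_1,D_2$ on $V$ as follows. Going through $g\in V$ in order, move each point of $gc_i$ by less than $\epsilon$ into the interior of whichever of $gC_i$, $gC_i'$ does not contain it. Make each move so small that it reaches no other point of $\bigcup_{h\in V}hc_i$ and no point which has already been moved. If $g$ precedes $g'$, then the resulting chords cross if and only if $g'c_i$ meets both $gC_i$ and $gC_i'$, that is, if and only if $\rho_i(qg^{-1}g')$ is injective on $c_i$. So $D_1$ and $D_2$ have the same crossing graph. In this graph $g$ and $g'$ are adjacent whenever $gc_1$ crosses $g'c_1$.

Assume that $\rho_1$ and $\rho_2$ are not conjugate up to orientation. Then there are four points $z^1,\dots,z^4\in\Lambda$ which violate the condition in Lemma \ref{Joint}. By the definition of $\Lambda$ we can choose $g_j\in G$ such that $g_jc_i$ lies in a small neighbourhood of $z^j_i$ for $i=1,2$. By Lemma \ref{Generate}, the $g_j$ belong to a finite set $X\subset G$ with $|X|\geq5$ such that the chords $gc_1$, $g\in X$, are distinct and form a connected family. By the same lemma, every finite subset of $G$ is contained in a finite set $V\supset X$ for which $Vc_1$ is connected. For such $V$ and small $\epsilon$, the restrictions of $D_1$ and $D_2$ to $X$ are not homeomorphic. By Lemma \ref{Relative}, $D_1$ has a cut with at least two chords from $X$ on each side.

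Now let $V$ exhaust $G$, let $\epsilon\to0$, and pass to a convergent subnet of these cuts. We obtain a subdivision of $S_1$ into four consecutive closed intervals $P,P',Q,Q'$, some of which might be points, such that every translate of $c_1$ lies in $P\cup Q$ or in $P'\cup Q'$. Each of these two sets contains two distinct chords, hence at least three points, and so has non-empty interior. Let $U$ be the interior of $P\cup Q$. A translate of $c_1$ which meets both $U$ and $U^*$ contains one of the subdivision points. Therefore $U$ is saturated. As it cannot be a single arc, it belongs to $\mathcal U$, and $\rho_1$ splits by Lemma \ref{Uncross}.\qed

\section{Covers and M\"obius actions}\label{SecCovers}

\subsection{Proper covers}
Let $\rho$ be a $k$-fold cover of a proximal action, $k\geq1$. Let $G_\rho$ be the group of pairs $(g,f)$, where $g\in G$ and $f$ is a lift of $\rho(g)$ from $\R/k\Z$ to $\R$. It acts on $\R$ through $f$.

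\begin{lemma}\label{LiftGenerate}
The group $G_\rho$ is generated by its elements with a fixed point in $\R$. In particular, $Z(\rho)$ generates $G$.
\end{lemma}

\begin{proof}
Let $N$ be the subgroup generated by these elements. Let $K$ be a compact interval of length less than one, and let $O\subset K$ be an open interval. By proximality, $\gamma K\subset O+m$ for some $\gamma\in G_\rho$ and $m\in\Z$. The composition of $\gamma^k$ with the translation by $-km$ belongs to $G_\rho$ and maps $K$ into $O$, so it belongs to $N$. By composing such elements, we can map every compact interval of length less than $1/2$ into every open interval. Given any $\gamma\in G_\rho$, there are therefore a compact interval $I$ and $n\in N$ with $n\gamma I\subset I$. Hence $n\gamma\in N$.
\end{proof}

For proper covers one can read off the cyclic order from the existence of fixed points for products of two elements. This is the method of Barthelm\'e and Mann \cite{BM}, with strongly contracting elements in place of hyperbolic-like ones.

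\begin{prop}\label{Covers}
For $i=1,2$, let $\rho_i$ be a $k_i$-fold cover of a proximal action $\bar\rho_i$. If $k_1\geq2$, then $Z(\rho_1)\neq G$. If moreover $Z(\rho_1)=Z(\rho_2)$, then $\rho_1$ and $\rho_2$ are conjugate up to orientation.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set associated with $\bar\rho_1,\bar\rho_2$, and let $\{z^+,z^-,w^+,w^-\}\subset\Lambda$ be a generic set of four points. In each quotient circle choose disjoint closed arcs $N(z_i^\pm)$, $N(w_i^\pm)$ around the four coordinates. Let $p^\pm\in\beta G$ be constant with value $z_i^\pm$ on the $i$-th quotient circle, where it collapses the complement of a point $\omega_i^\pm$. Since $G$ is not a union of two cosets of subgroups of infinite index, there is $h$ with $h\omega_i^-\neq\omega_i^+$ for $i=1,2$. For $p^-$-most $g'$ and $p^+$-most $g$, the element $x:=gh(g')^{-1}$ maps the complement of $N(z_i^-)$ into $N(z_i^+)$ for $i=1,2$. In particular, it has a fixed point in both quotient circles. Replacing $x$ by $x^{k_1k_2}$, we may assume that $x\in Z(\rho_1)\cap Z(\rho_2)$. Choose $y$ in the same way for $w^\pm$.

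Fix $i$, and let $\tilde x,\tilde y$ be the lifts of $\rho_i(x),\rho_i(y)$ to $\R$ which have fixed points. The map $\tilde y$ moves a lift of $N(z_i^+)$ into a lift of $N(w_i^+)$ without passing a lift of $w_i^-$. Then $\tilde x$ moves it into a lift of $N(z_i^+)$ without passing a lift of $z_i^-$. The total displacement is $\pm1$ if $\{z_i^+,w_i^+\}$ crosses $\{z_i^-,w_i^-\}$, and $0$ otherwise. Accordingly, $\rot\rho_i(xy)$ equals $\pm1/k_i$ or $0$.

Choosing the four points so that the chords cross for $i=1$, we see that $Z(\rho_1)\neq G$. If $Z(\rho_1)=Z(\rho_2)$, we also see that $k_2\geq2$, and then that the condition of Lemma \ref{Joint} holds. After conjugating $\rho_2$, possibly reversing the orientation, we may thus assume that $\bar\rho_1=\bar\rho_2$. If $f$ is a lift of $\bar\rho_1(g)$ with a fixed point, then $(g,f)\in G_{\rho_i}$ if and only if $g\in Z(\rho_i)$. By Lemma \ref{LiftGenerate} we get $G_{\rho_1}=G_{\rho_2}$. Looking at the pairs $(1,f)$ we find that $k_1=k_2$, and hence $\rho_1=\rho_2$.
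\end{proof}

\subsection{M\"obius actions}
A non-elementary subgroup of $\PSL$ is dense or discrete. If it is discrete and not a cocompact triangle group, then its quotient orbifold contains a complete geodesic without transverse self-intersections, so its action on the circle is laminar. Hence a proximal non-laminar subgroup of $\PSL$ is dense or a cocompact triangle group. In both cases it contains non-trivial elliptic elements.

\begin{prop}\label{Moebius}
Let $\rho_1,\rho_2$ be proximal with $Z(\rho_1)=Z(\rho_2)$. If $\rho_1$ is non-laminar and takes values in $\PSL$, then $\rho_1$ and $\rho_2$ are conjugate up to orientation.
\end{prop}

\begin{proof}
We will use the following remark twice. Let $\rho$ be proximal, let $\kappa\neq\mathrm{id}$ be a homeomorphism, and let $I$ be an open arc. Then
\begin{equation}\label{Conjugates}
\text{some $\rho(G)$-conjugate of $\kappa$ maps $S^1\setminus I$ into $I$.}
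\end{equation}
Indeed, take $g^{-1}\kappa g$, where $g$ maps $S^1\setminus I$ into an open set $O$ with $\kappa O\cap O=\emptyset$.

\smallskip
\emph{Dense image.} Let $N$ be the set of $p\in\beta G$ along which $\rho_1(g)$ converges in $\PSL$. It contains $G$ and is closed under products and under $p\mapsto p^*$. Suppose that some $p\in N$ is constant on $S_2$, so that it collapses the complement of a point $\omega$ to a point $\alpha$. If $x\in G$ and $x\alpha\neq\omega$, then $xg\in Z(\rho_2)$ for $p$-most $g$. Hence $x\alpha=\omega$ whenever $\rho_1(x)\rho_1(p)$ is a non-trivial elliptic element, which is a non-empty open condition on $\rho_1(x)$. So the stabilizer of $\alpha$ contains the preimage of an identity neighbourhood of $\PSL$. By density and connectedness this preimage generates $G$, contradicting minimality.

Thus no element of $N$ is constant on $S_2$. It follows that every $p\in N$ has dense image in $S_2$, since otherwise $p^*hp$ would be constant for a suitable $h\in G$, by proximality and Lemma \ref{Basic}(ii). Consequently no $p\in N$ collapses an arc of $S_2$, since the interior of such an arc would contain at most one value of $p^*$. By Lemma \ref{Basic}(iv), preimages of compact subsets of $\PSL$ act equicontinuously on $S_2$.

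By the Arzel\`a--Ascoli theorem, the closure of $(\rho_1,\rho_2)(G)$ in $\PSL\times\Homeo(S_2)$ therefore projects properly onto $\PSL$. The kernel of the projection is a compact group normalized by $\rho_2(G)$, so it is trivial by \eqref{Conjugates}. Hence $\rho_2$ is the composition of $\rho_1$ with a continuous action of $\PSL$ on $S_2$. This action has connected orbits and no global fixed point, so it is transitive. A point stabilizer has codimension one and is thus conjugate to the upper triangular subgroup. This yields the required conjugacy.

\smallskip
\emph{Triangle groups.} Choose $x,y\in G$ whose images generate $\rho_1(G)$ and such that $x,y,xy\notin Z(\rho_1)$. We first show that $\ker\rho_1=\ker\rho_2$. Suppose that $n\in\ker\rho_i$ and $\rho_j(n)\neq\mathrm{id}$. Let $I\subset S_j$ be an open arc whose closure is disjoint from its image under $x$. By \eqref{Conjugates} there is a conjugate $n'$ of $n$ with $n'x\overline I\subset I$. Then $n'x$ lies in $Z(\rho_j)$ but not in $Z(\rho_i)$, a contradiction.

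Next we show that $\rho_2$ is non-laminar. Otherwise there is a non-empty invariant family of pairwise non-crossing one-arc regions $H\subset S_2$ which is closed under $H\mapsto H^*$. For $w\notin Z(\rho_2)$, call $H$ \emph{$w$-small} if $wH\cap H=\emptyset$. Since neither of $H$, $wH$ contains the other, $H$ or $H^*$ is $w$-small. It is impossible that $H$ is $x$-small and $H^*$ is $y$-small, because then $xyH^*\subset H^*$. It follows that the $x$-small and the $y$-small regions are the same, and hence that they form a $G$-invariant family. If $H$ belongs to this family, then so does $H^*$, since by proximality it is contained in a translate of $H$. This is the situation we have just excluded.

Now apply Theorem \ref{ThmFold} to $\rho_2$. If $\rho_2$ had a fold along a chord, then so would $\rho_1$, by Proposition \ref{Transfer} with the roles reversed. But a limit of M\"obius maps is a homeomorphism or constant off a point. So $\rho_2$ is conjugate into $\PSL$. By the first part of the proof its image is not dense, so it is a cocompact triangle group. Finally, an isomorphism between cocompact Fuchsian groups is induced by a homeomorphism between their circles at infinity.
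\end{proof}

\subsection{Proof of the main theorem}
We begin with the statement about vanishing spectra, which is needed for the theorem.

\begin{proof}[Proof of Corollary \ref{CorZero}]
Let $\rho$ be non-laminar, and hence minimal. We show that $Z(\rho)\neq G$. This is clear if $\rho$ is conjugate to an action by rotations. For proper covers it is part of Proposition \ref{Covers}, and for proximal M\"obius actions it was noted above. In the remaining case Theorem \ref{ThmFold} provides a fold $q$ along a chord $c$. By \eqref{Sign} there is $y\in Y(c)$ such that $qy$ exchanges the two points of $c$, and Lemma \ref{FiniteModel} gives an element without fixed points.
\end{proof}

An action which does not split is non-laminar and hence minimal. So the following statement contains Theorem \ref{ThmMain}.

\begin{thm}\label{MainRefinement}
Let $\rho_1$ be a minimal non-elementary action which either is not proximal or does not split. Then every action $\rho_2$ with $Z(\rho_2)=Z(\rho_1)$ is semi-conjugate to $\rho_1$ or to its mirror image.
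\end{thm}

\begin{proof}
The set $Z(\rho_1)$ generates $G$ by Lemma \ref{LiftGenerate}, and it differs from $G$ by Proposition \ref{Covers} or Corollary \ref{CorZero}. So it is not a subgroup, and $\rho_2$ is non-elementary. By Theorem \ref{GM} we may assume that $\rho_2$ is minimal. If one of the two actions is a proper cover, we apply Proposition \ref{Covers}. Otherwise both are proximal, and $\rho_1$ does not split. By Theorem \ref{ThmFold}, either Proposition \ref{Moebius} or Theorem \ref{ThmFoldRigid} then applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLocal}]
By Theorem \ref{MainRefinement} it suffices to show that a proximal action with local translations does not split. Let $U$ be a region consisting of one or two arcs. After translating it, we may assume that $\overline U\subset(0,1/2)$ in the given coordinate. For small $t>0$ the region $U+t$ crosses $U$, and so does $gU$ if $g$ is close enough to $x\mapsto x+t$.

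In each of the listed examples, the closure of the group contains a conjugate of the group of rotations; in the $C^2$ case this follows from Denjoy's theorem. So these actions are minimal and have local translations.
\end{proof}

\section{A counterexample without invariant laminations}\label{SecExample}

We now prove Proposition \ref{PropExample}. The two actions differ by a half-turn applied to one free factor. This is modelled on the mutation of knots and chord diagrams, see \cite{CL}.

We work on $\R/4\Z$, and call $I_n:=[n,n+1]$ even or odd according to the parity of $n$. Put $K_0:=I_{-1}$, let $K_1,K_2$ be the halves of $I_0$, put $K_3:=I_1$, and let $K_4,\dots,K_7$ be the quarters of $I_2$, in their natural order. On $\R$ we continue by $K_{j+8}:=K_j+4$. Let $\tilde a$ map each $K_j$ affinely onto $K_{j+2}$. Let $\tau(x):=x+1$ and $\tilde b_\pm:=\tau^{\pm1}\tilde a\tau^{\mp1}$. These maps induce homeomorphisms $a,b_\pm$ of order four of the circle, and we let $\rho_\pm$ send the generators of $\Z/4*\Z/4$ to $a$ and $b_\pm$.

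For $j=1,2,3$, the map $\tilde a^j$ sends each odd interval affinely into an even one, and $\tilde b_\pm^j$ sends each even interval affinely into an odd one, always with slope at most $1/2$. For $j=1,3$ the index increases by $j$. Under $\tilde a^2$ it moves up to the next integer congruent to $2$ modulo $4$, and under $\tilde b_\pm^2$ to the next integer congruent to $2\pm1$.

\smallskip
\emph{The actions are minimal and non-elementary.} The images just described tile the four arcs $I_n$. By iteration, the circle is tiled by arbitrarily short translates of these arcs. Moreover, each $I_n$ contains translates of both arcs of the opposite parity. Hence the translates of any open arc cover the circle. The actions are not conjugate to actions by rotations, as $ab_\pm^{-1}$ maps $I_0$ properly into itself.

\smallskip
\emph{The marked rotation spectra agree.} This is clear for conjugates of powers of the generators. Any other element is conjugate to one acting as $a^{i_1}b_\pm^{j_1}\cdots a^{i_n}b_\pm^{j_n}$ with exponents in $\{1,2,3\}$. If some exponent equals $2$, then both even arcs are mapped into the same even arc, and the rotation number is $0$. Otherwise the even arcs are permuted according to the sum $e$ of the exponents, and the rotation number is $e/4\in\R/\Z$. Neither value depends on the sign.

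\smallskip
\emph{The actions are not conjugate.} Since $a$ has rotation number $1/4$, a conjugacy would preserve the orientation. It would lift to a conjugacy between $(\tilde a,\tilde b_+)$ and $(\tilde a,\tilde b_-)$, because these are the lifts whose fourth power is $\tau^4$. But $\tilde a^2\tilde b_\pm\tilde a\tilde b_\pm^2$ acts on indices by
\[
2\mapsto3\mapsto4\mapsto5\mapsto6,\qquad\text{respectively}\qquad 2\mapsto5\mapsto6\mapsto7\mapsto10 .
\]
Its translation number is thus one full turn in the first case and two full turns in the second.

\smallskip
\emph{The actions are non-laminar.} Their images are conjugate by $\tau$, so it suffices to consider $b:=b_+$. The element $w:=ab^{-1}$ maps each of $I_0$ and $I_2$ into its own interior. Its inverse maps each of $I_1$ and $I_3$ into its own interior by an affine contraction. Let $c$ be the chord formed by the fixed points of $w$ in $I_1$ and $I_3$. Both $ac$ and $b^{-1}c=a^{-1}c$ have one point in the interior of each even arc, so they cross $c$. Hence $Y(c)$ generates the group, and the translates of $c$ form a connected family. By minimality and Lemma \ref{Connected}, every chord has a translate crossing $c$. Applying a high power of $w$, we obtain a translate $d$ with one point in the interior of each even arc. Then $bd$ has one point in the interior of each odd arc, so it crosses $d$.\qed

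\end{document}
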